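# Guaranteed accuracy of the mean-field flux in a finite reactor with feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

Reactor calculations replace the random neutron population by the solution of a deterministic equation. Dechenaux, Delcambre and Dumonteil argued that Doppler feedback turns criticality into a directed percolation transition, replaces the diffusion operator by a fractional Laplacian, and thereby limits the accuracy of such calculations to 1–2%. We treat the particle version of their model without perturbative or scaling assumptions. A maximum principle for the generating function bounds the exact stationary flux, cell by cell, between solutions of the ordinary deterministic equation with slightly modified absorption. The bounds allow for leakage, heterogeneous media, energy groups and delayed neutrons. For one-group diffusion in a core of any shape, the constants are explicit. In an infinite medium we obtain the exact leading correction to the density and confine the percolation threshold to an explicit window. The fractional equation fails in the weak-feedback regime for which it was proposed. For parameters typical of a power reactor, the mean-field error of the model is below $5\times10^{-7}$ in every cell.

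## I. Introduction

The power distribution of a reactor is computed from equations for the mean neutron density. Without feedback these equations are exact, because fission chains are independent [1]. Fluctuations can still be large. They produce neutron clustering [2], which has been observed at low power [3] and is moderated by delayed neutrons [4]. Feedback couples the chains. The equation for the mean then involves the second moment, and its mean-field closure needs a justification.

Dechenaux, Delcambre and Dumonteil [5] modelled the Doppler effect by a local quadratic absorption and recognized the action of directed percolation (DP). They inserted the infinite-medium exponent $z_{\rm DP}\simeq1.901$ into a fractional diffusion equation for a bounded core. This gave a flux distortion of 1–2% that does not depend on the feedback strength. They left open the treatment of finite media, neutron energy and precursors. The 1–2% estimate remains in use [6]. Reference [7] remarks that intrinsic fluctuations are washed out at nominal power and turns to external noise, but it does not bound their effect on the flux.

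Related questions have been studied in probability theory. Stationary errors of order $1/N$ are known asymptotically for stable mean-field systems of $N$ interacting agents [8]. For spatial logistic populations, survival [9] and extinction by comparison with a mean-field model [10] have been proved. The first correction to the density has been calculated [11], with control of the remainder at infinite time left as an assumption [12]. Threshold asymptotics are known for long-range contact processes [13]. None of these results gives an explicit error bound for the local flux of a finite reactor.

In this paper we derive such bounds. Two earlier ideas are used. Testing the dynamics on a well-chosen law is the method of Holley and Liggett [14]. Our maximum principle is the analytic form of the duality between branching-coalescing particles and Wright–Fisher diffusions [15]. The new ingredients are the test law, which is the stationary state of an auxiliary reactor without feedback, and the estimates that control it uniformly.

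Section II sets up the model. Section III proves the bounds for a general reactor. Section IV makes them explicit for a finite core with delayed neutrons, and Section V treats the percolation transition. Section VI draws the consequences for the fractional equation and for the accuracy of reactor calculations.

## II. A generating function formulation of reactor physics

We divide phase space into a finite set $I$ of states. A state may specify a spatial cell, an energy group, a direction of flight or a precursor family. Some spatial mesh is needed in any case, since the field theory of Ref. [5] is ultraviolet divergent in three dimensions. The particle numbers $N_j(t)$ evolve through three mechanisms:

- each particle in state $j$ is replaced, at rate $q_j$, by a random family of bounded size with generating function $g_j(z)$. This covers flight, scattering, leakage, capture, fission and precursor decay;
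- an external source adds particles to state $j$ at rate $S_j\ge0$, with $S\neq0$;
- the feedback captures each particle in state $j$ at the further rate $\sigma_j(N_j-1)$, with $\sigma_j\ge0$.

Let $A_{ij}=q_j(\partial_ig_j(\mathbf 1)-\mathbb 1_{i=j})$ be the usual matrix of linear neutronics. We assume that $A$ is irreducible and that the process converges in law, from every initial state, to a unique stationary law. Both assumptions are verified in Section IV for the model used there. We want to compare the stationary mean $m_i=\langle N_i\rangle$ with the solution of the mean-field equation $Au+S-\sigma u^2=0$. Products of vectors are taken componentwise.

On the cube $[0,1]^I$, the generating function $G(t,z)=\langle z^{N(t)}\rangle$ obeys $\partial_tG=\mathcal DG$, where

$$
\mathcal D=\sum_j\Big[q_j\big(g_j(z)-z_j\big)\partial_j+\sigma_jz_j(1-z_j)\partial_j^2-S_j(1-z_j)\Big].\tag{1}
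$$

The Doi–Peliti substitution $z\to1+\widetilde N$, $\partial\to N$ gives the two cubic vertices of Ref. [5], together with higher vertices that we keep. All initial laws used below have finite moments. The process is dominated by its version without feedback, so $G$ is $C^1$ in $t$ and $C^2$ in $z$ on the closed cube.

The operator $\mathcal D$ obeys a maximum principle: if $\partial_tU\le\mathcal DU$ and $U(0,\cdot)\le0$, then $U\le0$. Suppose otherwise. For some $T,\eta>0$, the function $U-\eta t$ then has a positive maximum on $[0,T]\times[0,1]^I$. At that point $t>0$, $U>0$ and $\partial_tU\ge\eta$. For each $j$ there are three cases:

- if $0<z_j<1$, then $\partial_jU=0$ and $\partial_j^2U\le0$;
- if $z_j=0$, the second-order term vanishes, $\partial_jU\le0$ and $g_j-z_j\ge0$;
- if $z_j=1$, the second-order term vanishes, $\partial_jU\ge0$ and $g_j-z_j\le0$.

The source term is also nonpositive. Hence $\mathcal DU\le0$, a contradiction.

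Now let $Y$ be the generating function of a law with finite moments, and start the reactor from this law. If $\mathcal DY\le0$, the principle applied to $G-Y$ gives $G(t,\cdot)\le Y$. This inequality passes to the stationary limit. Both sides equal one at $z=\mathbf 1$, so we can compare their slopes there. The same argument applies with the signs reversed, and we obtain

$$
\mathcal DY\le0\ \Rightarrow\ m_i\ge\partial_iY(\mathbf 1),\qquad
\mathcal DY\ge0\ \Rightarrow\ m_i\le\partial_iY(\mathbf 1).\tag{2}
$$

## III. Comparison with a reactor without feedback

### A. The auxiliary reactor

Choose rates $\delta_i,a_i\ge0$ that vanish wherever $\sigma_i=0$. Let $\ell$ be a positive solution of the mean-field equation with additional absorption $\delta$:

$$
A\ell+S-\delta\ell-\sigma\ell^2=0.\tag{3}
$$

In the auxiliary reactor, the feedback is replaced by a fixed capture rate $\kappa$ and the source by $s$, where

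$$
\kappa=\sigma\ell+\delta+a,\qquad s=S+a\ell .
$$

Then $(A-\kappa)\ell=-s$. By the Perron–Frobenius theorem this reactor is subcritical, and its stationary mean is $\ell$. The rate $a$ damps its fluctuations without changing that mean.

Its stationary generating function is $e^\Psi$, with [1]

$$
\Psi(z)=\sum_js_j\int_0^\infty\big(w_j(t,z)-1\big)\,dt=\sum_{n\ne0}\Pi(n)\,(z^n-1).\tag{4}
$$

Here $w_j$ generates the progeny of one particle in state $j$. It solves the Pál–Bell equation

$$
\partial_tw_j=q_j\big(g_j(w)-w_j\big)+\kappa_j(1-w_j),\qquad w(0)=z.
$$

The weight $\Pi(n)\ge0$ is the mean number of chains whose present configuration is $n$. All its moments are finite, because the reactor is subcritical and families are bounded.

Fix a state $i$ with $\sigma_i>0$. Write $\mu=\partial_i\Psi$ and $v=\partial_i^2\Psi$, and define

$$
b_i=\frac1{\ell_i}\sum_n\Pi(n)\,n_i(n_i-1),\qquad c_i=\frac1{\ell_i}\sum_n\Pi(n)\,n_i(n_i-1)^2 .
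$$

Thus $b_i$ is the mean number of relatives that share the state of a given particle. On the cube, $0\le\mu\le\ell_i$ and $0\le v\le b_i\ell_i$. We call $B_i$ *admissible* if $v\le B_i\mu$ on the whole cube. This implies $b_i\le B_i$.

These quantities follow from linear equations. The derivatives $\alpha=\partial_iw$ and $\beta=\partial_i^2w$ satisfy

$$
\dot\alpha=\mathcal A\alpha,\qquad
\dot\beta_j=(\mathcal A\beta)_j+q_j\sum_{k,l}\partial_k\partial_lg_j(w)\,\alpha_k\alpha_l,\tag{5}
$$

with $\alpha(0)=e_i$, $\beta(0)=0$ and $\mathcal A_{jk}=q_j\partial_kg_j(w)-(q_j+\kappa_j)\mathbb 1_{j=k}$. Moreover $0\le\alpha_k\le M_k(t)$, where $M_k(t)=(e^{t(A-\kappa)})_{ik}$, with equality at $z=\mathbf 1$. At that point, multiplying the second equation by $\ell_j$, summing and integrating gives

$$
b_i\ell_i=\sum_j\ell_jq_j\int_0^\infty\sum_{k,l}\partial_k\partial_lg_j(\mathbf 1)\,M_kM_l\,dt.\tag{6}
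$$

The generator of the auxiliary reactor annihilates $e^\Psi$. Subtracting it from Eq. (1) leaves

$$
\mathcal De^\Psi=e^\Psi\sum_{i:\,\sigma_i>0}(1-z_i)R_i,\qquad
R_i=\sigma_iz_i(\mu^2+v)-\kappa_i\mu+a_i\ell_i.\tag{7}
$$

It remains to control the sign of each $R_i$. We drop the index $i$ on scalar parameters and put

$$
d=\ell-\mu=\sum_n\Pi(n)\,n_i\,(1-z^{n-e_i})\ge0 .
$$

### B. Lower bound

Consider first a state satisfying

**(A)** $a=0$, $B$ is admissible, and either $\delta\ge\sigma B$, or $\delta\ge\sigma b$ and $\ell\ge B$.

Under the first alternative, $R/\sigma\le\mu(\mu-\ell)\le0$. Under the second, we use $v\le b\ell$ when $\mu\ge b$ and $v\le B\mu$ when $\mu<b$. These give, respectively,

$$
R/\sigma\le(\ell-\mu)(b-\mu)\le0,\qquad R/\sigma\le\mu\,(\mu-b+B-\ell)\le0 .
$$

Thus (A) implies $R\le0$.

In a well-populated state we can also use damping. Suppose that

**(B)** $S>0$, $\delta\ge\sigma b$ and $a+\delta\le\sigma\ell/2$.

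Since $\sigma v\le\delta\ell$, we have

$$
R\le(\ell-\mu)(a+\delta-\sigma\mu)\le\sigma(\ell-\mu)(\ell/2-\mu).
$$

So $R\le\sigma\ell^2/2$ everywhere, and $R$ can be positive only where $d>\ell/2$. There $e^\Psi$ is very small. Indeed, $z^{n-e_i}\ge z^n$ and the Cauchy–Schwarz inequality give

$$
d^2\le\Big(\sum_n\Pi\,n_i^2\Big)\Big(\sum_n\Pi\,(1-z^n)\Big)=\ell(1+b)\,(-\Psi).
$$

It follows that $e^\Psi R_i\le\varepsilon S_i$, where

$$
\varepsilon=\max_{i\text{ of type (B)}}\ \frac{\sigma_i\ell_i^2}{2S_i}\exp\Big(-\frac{\ell_i}{4(1+b_i)}\Big).\tag{8}
$$

We set $\varepsilon=0$ if no state is of type (B).

If every feedback state is of type (A) or (B), Eq. (7) gives

$$
\mathcal De^\Psi\le\varepsilon\sum_jS_j(1-z_j)=-\varepsilon\,\mathcal D1 .
$$

The generating function $Y=(e^\Psi+\varepsilon)/(1+\varepsilon)$ therefore satisfies $\mathcal DY\le0$.

### C. Upper bound

The residual can be rewritten as

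$$
R=d\,(a-\sigma\mu)-\sigma(1-z_i)\mu^2+\sigma z_iv-\delta\mu .
$$

Assume $b>0$. Two applications of the Cauchy–Schwarz inequality give

$$
b\ell-z_iv=\sum_n\Pi\,n_i(n_i-1)(1-z^{n-e_i})\le\sqrt{c\,\ell\,d},
$$

$$
d\ge(1-z_i)\sum_{n:\,n_i\ge2}\Pi\,n_i\ge(1-z_i)\,\ell\,b^2/c .
$$

Put $a'=a-\sigma\ell(1+c/b^2)$. If $a'>0$, using $\mu\le\ell$ and minimizing over $d$ yields

$$
R\ge a'd-\sigma\sqrt{c\,\ell\,d}+(\sigma b-\delta)\ell
\ge\ell\Big(\sigma b-\delta-\frac{\sigma^2c}{4a'}\Big).
$$

Hence $R\ge0$ under the condition

**(C)** $b>0$, $a'>0$ and $\delta\le\sigma\big(b-\sigma c/(4a')\big)$.

Equation (2) now proves the following statement.

**Result 1.** *Let $\ell$ be a positive solution of Eq. (3).*

1. *If every state with $\sigma_i>0$ satisfies (A) or (B), then $m\ge\ell/(1+\varepsilon)$ in every state.*
2. *If every state with $\sigma_i>0$ satisfies (C), then $m\le\ell$ in every state.*

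The two bounds are applied with different choices of $\delta$ and $a$. Conditions (B) and (C) involve only moments of a linear problem, so a deterministic calculation can check them in any multigroup, heterogeneous geometry. The error $\varepsilon$ is a maximum over states, so it carries no volume factor.

## IV. Finite reactor with delayed neutrons

### A. The diffusion model

Let the core $\Omega$ be a finite connected subset of $\mathbb Z^3$. A neutron jumps to each neighbouring cell at rate $h$ and is lost if it leaves $\Omega$. It is captured at a positive rate and induces fission at rate $\phi$.

A fission emits, in the same cell, $\nu_n$ prompt neutrons and at most one precursor. A precursor of family $p$ appears with probability $f_p>0$, does not move, and decays into a neutron at rate $\lambda_p$. With $\nu$ the total multiplicity, define

$$
\nu_{nn}=\langle\nu_n(\nu_n-1)\rangle,\qquad
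\nu_{np}=\langle\nu_n\mathbb 1_{\text{precursor }p}\rangle,
$$

$$
\nu_2=\langle\nu(\nu-1)\rangle=\nu_{nn}+2\sum_p\nu_{np}>0 .
$$

Let $r$ be $\phi(\langle\nu\rangle-1)$ minus the capture rate. In each cell the neutrons have a source $S>0$ and a feedback $\sigma>0$. The precursors have neither.

Both $A$ and the Markov chain are irreducible. Write $C_{x,p}$ for the precursor numbers. The function $\sum N_x+2\sum C_{x,p}$ has drift at most

$$
\text{const}-\tfrac\sigma2\sum N_x^2-\sum\lambda_pC_{x,p}.
$$

The Foster–Lyapunov criterion [16] gives convergence to a unique stationary law, in which $\langle N_x^2\rangle$ and $\langle C_{x,p}\rangle$ are finite. Eliminating the precursors from the stationary balance gives the exact equation

$$
h\nabla^2m+rm+S=\sigma\langle N(N-1)\rangle ,\tag{9}
$$

where $\nabla^2$ is the lattice Laplacian with zero values outside $\Omega$. Let $u_r$ be the positive solution of its mean-field closure,

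$$
h\nabla^2u+ru-\sigma u^2+S=0.\tag{10}
$$

This solution exists by monotone iteration between zero and a large constant.

Any nonnegative subsolution of Eq. (10) lies below any positive supersolution $P$. Indeed, if their ratio had a maximum $\theta>1$, the two inequalities at that cell would give $0\le(1-\theta)(\sigma\theta P^2+S)$, which is false. Hence $u_r$ is unique and increases with $r$. Since $\langle N(N-1)\rangle\ge m^2-m$, Eq. (9) also gives

$$
m\le u_{r+\sigma}.\tag{11}
$$

### B. Counting the relatives of a neutron

We need an admissible constant for a neutron in cell $x$. Only fission contributes to the source term of Eq. (5). Each pair of fission products contains a prompt neutron, which is in the same state as its parent. In cell $y$ the source term is therefore at most $k(t)\alpha_y$, where

$$
k(t)=\phi\Big(\nu_{nn}\max_yM_y(t)+2\sum_p\nu_{np}\max_yM_{y,p}(t)\Big).
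$$

The off-diagonal entries of $\mathcal A$ are nonnegative, so comparison in Eq. (5) gives $\beta\le\alpha\int_0^tk$. By Eq. (4), $\int_0^\infty k$ is admissible.

The precursors can be removed from this estimate. Put $H=h\nabla^2+r-\kappa$. The mean propagators obey

$$
\dot M_y=(HM)_y+\phi\sum_pf_p(M_{y,p}-M_y),\qquad \dot M_{y,p}=\lambda_p(M_y-M_{y,p}).
$$

The Laplace transform of $(M_y)$ is thus $(\Phi(\omega)-H)^{-1}e_x$, with

$$
\Phi(\omega)=\omega+\phi\sum_p\frac{f_p\,\omega}{\omega+\lambda_p}.
$$

Now $e^{-\tau\Phi(\omega)}=\langle e^{-\omega T_\tau}\rangle$, where $T_\tau$ is $\tau$ plus a compound Poisson sum of exponential delays. Inverting the transform gives

$$
M_y(t)\,dt=\int_0^\infty d\tau\,(e^{\tau H})_{yx}\,\mathbb P(T_\tau\in dt).
$$

Consequently $\int\max_yM_y\,dt\le\int\max_y(e^{\tau H})_{yx}\,d\tau$. The same bound holds for $M_{y,p}$, which is the convolution of $M_y$ with a probability density. We conclude that

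$$
B\ \ge\ \phi\nu_2\int_0^\infty\max_y\,(e^{\tau H})_{yx}\,d\tau\quad\Longrightarrow\quad B\text{ is admissible.}\tag{12}
$$

This criterion does not involve the precursor lifetimes.

Let $p_\tau$ be the return probability of the free walk on $\mathbb Z^3$, which is also the maximum of its transition kernel. Watson's integral [17] and the inequality $1-\cos\theta\ge2\theta^2/\pi^2$ on $[0,\pi]$ give

$$
\int_0^\infty p_\tau\,d\tau=\frac{0.2527\ldots}{h},\qquad
p_\tau=\Big[\int_0^\pi e^{-2h\tau(1-\cos\theta)}\frac{d\theta}\pi\Big]^3\le\Big(\frac{\pi}{16h\tau}\Big)^{3/2}.
$$

Take $r>0$, and let $\gamma$ be the lowest eigenvalue of the symmetric matrix $-H$. It is positive because $H\ell=-s<0$.

Since $\kappa\ge0$, we have $(e^{\tau H})_{yx}\le e^{r\tau}p_\tau$. We use this for $\tau\le1/r$. For $\tau\ge1/r$, the spectral theorem gives

$$
(e^{\tau H})_{yx}\le e^{-\gamma(\tau-1/r)}\max_{y'}(e^{H/r})_{y'y'}\le e^{-\gamma(\tau-1/r)}\,e\,p_{1/r}.
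$$

Integrating over both ranges shows that $B$ is admissible in every cell if

$$
B\ \ge\ \frac{\phi\nu_2}{h}\Big(0.69+0.24\sqrt{\frac rh}\;\frac r\gamma\Big).\tag{13}
$$

### C. Bounds on the flux

Choose $B>0$ and $n_0\ge8(1+B)$. Set

$$
\delta=\sigma B,\qquad \ell=u_{r-\delta},\qquad a_x=\big(\tfrac12\sigma\ell_x-\delta\big)\mathbb 1_{\ell_x\ge n_0}.\tag{14}
$$

If Eq. (13) holds, cells with $\ell_x\ge n_0$ satisfy (B), and all other cells satisfy (A). The function $\ell^2e^{-\ell/[4(1+B)]}$ decreases for $\ell\ge n_0$, which bounds $\varepsilon$.

To obtain a relative error, put $\eta=(1+B)/\min_x\ell_x$. Inserting $(1+\eta)\ell$ in Eq. (10), with $r+\sigma$ in place of $r$, gives

$$
(1+\eta)\,\ell\,(\delta+\sigma-\eta\sigma\ell)-\eta S\le0 .
$$

Hence $\ell\le u_r\le u_{r+\sigma}\le(1+\eta)\ell$. Together with Result 1 and Eq. (11), this proves our main bound.

**Result 2.** *Let $\Omega$ be any finite connected core and $r>0$. Make the choices (14) and suppose that Eq. (13) holds. Then, in every cell,*

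$$
\frac{u_{r-\sigma B}}{1+\varepsilon}\ \le\ m\ \le\ u_{r+\sigma},\qquad
\varepsilon\le\frac{\sigma n_0^2}{2S}\,e^{-n_0/[4(1+B)]},\tag{15}
$$

*and*

$$
\Big|\frac{m_x}{u_{r,x}}-1\Big|\le\frac{1+B}{\min_y\ell_y}+\varepsilon .\tag{16}
$$

Up to $\varepsilon$, the whole effect of fluctuations is bounded by that of adding $\sigma B$ to the capture rate or subtracting $\sigma$ from it. The geometry enters $B$ only through the deterministic relaxation rate $\gamma$. Appendix A shows that, for rectangular cores sufficiently far above their critical size, $B$ can be chosen independent of that size.

## V. The percolation transition

We now replace $\Omega$ by a periodic box of side $L$ and vary $r$ through the capture rate. Equations (9)–(12) remain valid. The order parameter $n_\infty$ denotes any limit point of $m$ as $L\to\infty$ and then $S\downarrow0$.

For uniform $\delta$ and $a$, the density $\ell$ is the positive root of $(r-\delta)\ell-\sigma\ell^2+S=0$. Then $\kappa=r+\omega$ and $s=\omega\ell$, where $\omega=a+S/\ell$. The auxiliary chains depend on $r$ and $\sigma$ only through $\omega$. Equation (6) becomes

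$$
b_L(\omega)=\phi\int_0^\infty\sum_y\Big(\nu_{nn}M_y^2+2\sum_p\nu_{np}M_yM_{y,p}\Big)dt .
$$

Let $b_\infty(\omega)$ be the same expression on $\mathbb Z^3$, and define

$$
B_0=b_\infty(0)>0,\qquad B_1=\phi\nu_2\int_0^\infty p_\tau\,d\tau\simeq0.2527\,\frac{\phi\nu_2}{h}.\tag{17}
$$

Without delayed neutrons, $\sum_yM_y^2=p_{2t}$ at $\omega=0$, so that $B_0=B_1/2$. We use three facts.

- The propagators in the box are periodizations of those on $\mathbb Z^3$. Hence $b_L(\omega)\ge b_\infty(\omega)$. For $\omega>0$, dominated convergence gives $b_L(\omega)\to b_\infty(\omega)$. As $\omega\downarrow0$, $b_\infty(\omega)$ increases strictly to $B_0$.
- For $\omega>0$, the right side of the inequality in Eq. (12) tends to $\phi\nu_2\int e^{-\omega\tau}p_\tau\,d\tau<B_1$. So $B_1$ is admissible for large $L$, and $B_0\le B_1$.
- Let $Z_t$ be the total progeny of one neutron alive at time $t$. Its law does not depend on $L$ and decreases stochastically with $\omega$. Translation invariance gives
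$$
c\,\ell\le L^{-3}\sum_n\Pi(n)\Big(\sum_jn_j\Big)^3=\omega\ell\int_0^\infty\langle Z_t^3\rangle\,dt .
$$
For fixed $a>0$, $c$ is therefore bounded uniformly in $L$ and in $\omega\in[a,2a]$.

For lower bounds we take $a=0$. With $\delta=\sigma B_1$, the first alternative of (A) holds for large $L$, and $m\ge\ell>r/\sigma-B_1$. If $r/\sigma\ge B_0+B_1$, we may take $\delta=\sigma B_0$ instead. Then $\ell>r/\sigma-B_0\ge B_1$, and $b_L\le B_0$ for large $L$. The second alternative of (A) gives $m>r/\sigma-B_0$.

For the upper bound, fix $0<\eta<B_0/2$. Choose $a>0$ with $b_\infty(2a)\ge B_0-\eta$, and take $\delta=\sigma(B_0-2\eta)$. As $S\downarrow0$,

$$
\sigma\ell\to(r-\delta)_+,\qquad S/\ell\to(\delta-r)_+ .
$$

If $r\ge0$ and $\sigma$ are small enough, then for small $S$ and all $L$,

$$
\omega\in[a,2a],\qquad b_L\ge B_0-\eta,\qquad a'\ge a/2,\qquad \frac{\sigma c}{4a'}\le\eta .
$$

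Condition (C) holds, so $n_\infty\le(r/\sigma-B_0+2\eta)_+$. For $r<0$, Eq. (9) gives $m\le S/|r|$, and hence $n_\infty=0$. Including Eq. (11), we have proved the following.

**Result 3.** *For any precursor families,*

$$
\frac r\sigma-B_1\le n_\infty\le\Big(\frac r\sigma+1\Big)_+ .\tag{18}
$$

*If $r/\sigma\ge B_0+B_1$, then $n_\infty\ge r/\sigma-B_0$. For every $\eta>0$ there is an $r_0>0$ such that $n_\infty\le(r/\sigma-B_0+\eta)_+$ whenever $r,\sigma\le r_0$. In particular,*

$$
n_\infty=\frac r\sigma-B_0+o(1)\qquad\text{as }r\to0,\text{ uniformly for }r/\sigma\ge B_0+B_1 .\tag{19}
$$

In this limit, fluctuations remove $B_0$ neutrons per cell, however large the population is. Equation (19) is a correction of the kind calculated in Refs. [11,12], with the remainder now controlled in the stationary state. It also shows that the order of the shift $\sigma B$ in Eq. (15) cannot be improved.

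The transition itself persists with delayed neutrons. The medium is active for $r>\sigma B_1$, and for small $\sigma$ it is inactive for $r\le\sigma(B_0-\eta)$. By Eq. (18), $n_\infty/(r/\sigma)$ is close to one as soon as $r\gg\sigma(1+B_1)$. Non-classical scaling of the density is therefore confined to a window of width $O(\sigma)$.

## VI. Consequences for reactor physics

### A. The flux shape at weak feedback

The fractional eigenvalue problem of Ref. [5] was proposed for a nearly critical core with weak feedback. Result 2 determines the flux shape in this regime.

Fix $\Omega$ and $S$. Let $r_\Omega$ and $\chi$ be the lowest eigenvalue and the positive eigenvector of $-h\nabla^2$, with $\max\chi=1$. Write $r=r_\Omega+\rho$, and let

$$
\rho\downarrow0,\qquad \rho^2/\sigma\to\infty .\tag{20}
$$

Take $B=K/\rho$ with $K$ fixed, so that $\delta=o(\rho)$. The function $(\rho-\delta)\chi/\sigma$ is a subsolution of the equation for $\ell$. With $n_0=(\rho/2\sigma)\min\chi$, all cells therefore eventually have $\ell_x\ge n_0\ge8(1+B)$.

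The symmetric matrix $H+a$ maps the positive vector $\ell$ to $-S$, so it is negative definite. Hence $\gamma\ge\min_xa_x\ge\rho\min\chi/5$ eventually. Equation (13) then holds for $K$ large enough, and Eq. (16) gives $m/u_r=1+O(\sigma/\rho^2)$.

Finally, $U=\sigma u_r/\rho$ solves

$$
(h\nabla^2+r_\Omega)U=-\rho\,(U-U^2+\sigma S/\rho^2).
$$

By comparison, $\chi\le U\le K'\chi$ for a fixed large $K'$. Every limit point of $U$ is thus a positive multiple of $\chi$.

**Result 4.** *In the limit (20), the normalized mean flux $m/\max m$ converges to the fundamental mode $\chi$ of the ordinary Laplacian.*

In a rectangular core, $\chi$ is exactly a product of cosines, at any mesh size. The flattening of 1–2% predicted by the fractional equation does not occur.

### B. Size of the error in a power reactor

The bounds can be evaluated by hand. Consider a cube of side 4 m with a mesh of 20 cm, so that there are $19^3$ interior cells. In units of the neutron lifetime, take

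$$
h=0.125,\qquad \phi\nu_2=2,\qquad r=0.02,\qquad\sigma=10^{-14}.
$$

These values correspond to a migration area of $50\ \mathrm{cm}^2$ and a density scale of $2.5\times10^8$ neutrons per $\mathrm{cm}^3$. We have

$$
r_\Omega=6h\big(1-\cos\tfrac\pi{20}\big)<0.00924,\qquad \min\chi=\sin^3\tfrac\pi{20}>3.82\times10^{-3}.
$$

Try $B=1600$, so that $\delta=1.6\times10^{-11}$. The subsolution of Section VI A gives $\ell_x>n_0=4\times10^9$ in every cell. Therefore $\gamma\ge\sigma n_0/2-\delta>1.99\times10^{-5}$.

The right side of Eq. (13) is then below $1560$, which validates the choice of $B$. For any $S\ge10^{-100}$, the term $\varepsilon$ is below $10^{-1000}$. Equation (16) gives

$$
|m_x/u_{r,x}-1|<5\times10^{-7}\quad\text{in every cell.}
$$

This holds for all precursor lifetimes and delayed fractions. It is more than four orders of magnitude below the accuracy limit proposed in Ref. [5].

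## VII. Conclusion

The stationary flux of a stochastic reactor with quadratic feedback lies between two solutions of the ordinary deterministic equation. The necessary change in absorption is controlled by the number of relatives that share a cell with a given neutron. This gives checkable error bounds in finite media, with energy groups and precursors, and the exact leading correction in an infinite medium. Within this model, branching fluctuations set no percent-level limit on calculations in the power regime.

Three limitations remain. As in Ref. [5], the feedback is instantaneous and local, so a temperature field with its own dynamics is not covered. Neither is the external noise studied in Ref. [7]. Finally, we bracket the threshold but do not determine the critical exponents inside the window $r=O(\sigma)$. DP scaling may well hold there, but Eq. (18) shows that the population is then a bounded number of neutrons per cell, far from the power regime.

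## Appendix A: A bound independent of the core size

Let $\Omega=\prod_{k=1}^3\{1,\dots,L_k-1\}$ and make the choices (14). Put $r'=r-\delta$ and $c_1=1/(4\cdot19^3)$. We assume

$$
2r_\Omega\le r',\qquad r\le h,\qquad \sigma n_0\le c_1r/16 ,
$$

and show that $\gamma\ge c_1r/16$. Equation (13) then holds with $B=C\phi\nu_2/h$, where $C$ is an absolute constant.

Let $\zeta_x=\min_k\min(x_k,L_k-x_k)$ be the distance to the boundary. In one dimension, $2\sqrt j-\sqrt{j+1}-\sqrt{j-1}\ge j^{-3/2}/4$ for $j\ge1$. Using the square root of the distance to the endpoints as a positive supersolution in each direction gives the Hardy inequality $-\nabla^2\ge1/(4\zeta^2)$, in the sense of quadratic forms.

Next consider a cell with $\zeta_x^2\ge h/(8r')$. Put $J=\lceil12\sqrt{h/r'}\rceil\le13\sqrt{h/r'}$. Choose a sub-box $Q$ with sides $J_k=\min(L_k,J)$, placed so that $x$ is at least $\min(\zeta_x,\lfloor J_k/2\rfloor)$ from both faces in direction $k$. Its lowest eigenvalue satisfies

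$$
r_Q\le r_\Omega+3\pi^2h/J^2\le3r'/4 .
$$

Let $\chi_Q$ be its fundamental mode, written as a product of sines and extended by zero. Then $r'\chi_Q/(4\sigma)$ is a subsolution of the equation for $\ell$. Each sine at $x$ is at least $\min(2\zeta_x/J,\,2/3)>1/19$. Hence $\sigma\ell_x\ge c_1r'$.

The matrix $-(H+a)=-h\nabla^2-r'+\sigma\ell$ is positive definite, and $a\ge\sigma\ell/2-\sigma n_0$. With $\theta=c_1/4<1$, it follows that

$$
-H\ge-\theta(H+a)+a\ge\theta\Big(\frac h{4\zeta^2}-r'\Big)+\frac{\sigma\ell}2-\sigma n_0 .
$$

Where $\zeta_x^2<h/(8r')$, the first term exceeds $\theta r'$. Elsewhere, the first two terms sum to at least $-\theta r'+c_1r'/2=\theta r'$. Since $\delta\le\sigma n_0/8$ implies $r'\ge r/2$, we obtain $\gamma\ge\theta r'-\sigma n_0\ge c_1r/16$.
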